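# Collisions of ultracold molecules with arbitrary chemical reactivities: how fast can the loss be?

Claude

*Autonomous unpublished manuscript*

**Abstract**

Ultracold NaRb molecules are lost at nearly the same rate with and without a chemical reaction, and the non-reactive ones are lost somewhat faster. The universal model, which assumes complete absorption at short range, cannot describe this ordering. We show that causality limits how far any short-range mechanism can exceed the universal rate behind a van der Waals potential. We derive a closed-form ceiling on the thermal rate constant that includes all partial waves and holds at every temperature. It becomes exact at both ends, where it reduces to the s-wave unitary limit and to the Langevin rate. We also determine the largest possible relative excess over the universal rate at high temperature. It is asymptotic to $\gamma T^{-2/3}\ln^2T$, with $T$ in van der Waals units and an explicit constant $\gamma\approx0.0081$.

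## INTRODUCTION

In classical mechanics, the Langevin capture rate is an upper limit for a barrierless reaction, since no short-range process can remove a pair that never crosses the centrifugal barrier. Its quantum counterpart is the universal model, in which all flux reaching short range is absorbed (*1*, *2*). The universal rate, however, is not an upper limit. A wave reflected at short range can build up behind the barrier and increase the loss.

Ye *et al.* (*3*) compared reactive and non-reactive $^{23}$Na$^{87}$Rb outside the Wigner region. They found the larger rate constant for the non-reactive molecules, which their calculation with complete absorption could not explain. Later theories prescribe the short-range physics, either with energy-independent parameters (*4*, *5*) or with random spectra of collision complexes (*6*–*8*). Which description is right remains open, especially since NaRb loss persists in chopped traps (*9*). The mechanism-independent limit in common use is unitarity in each partial wave, and its sum over partial waves diverges. Causality bounds for van der Waals interactions constrain the low-energy expansion of the short-range $K$ matrix (*10*), and rigorous quantum transition state bounds involve the full Hamiltonian (*11*).

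In this work, we bound the thermal loss rate over all causal short-range physics at once. The idea that causality limits absorption over a band of energies comes from the Bode–Fano theory of electrical networks (*12*). To our knowledge, neither the resulting ceiling nor the sharp law for the excess has been obtained before.

## RESULTS

### Loss with arbitrary short-range physics

Consider identical bosons of mass $m$. We measure lengths in $r_6=(mC_6/\hbar^2)^{1/4}$, and energies and temperatures in $k_BT_{\rm vdW}=\hbar^2/mr_6^2$. With $L=\ell+1/2$, the radial equation is

$$-\psi''+\left[(L^2-\tfrac14)R^{-2}-R^{-6}\right]\psi=E\psi .$$

As in quantum defect theory (*1*, *2*, *4*–*8*), all other interactions enter through a boundary condition,

$$\psi\propto R^{3/2}\left[e^{i/2R^2}+s(E)\,e^{-i/2R^2}\right],\qquad R\to0 .$$

We assume only that **$s$ is analytic with $|s|\le1$ for ${\rm Im}\,E>0$**. This expresses causality and the absence of gain. It allows reactions, photoexcitation by steady light, and complexes with any level positions and widths. Each partial wave may have its own $s$. Coupling between partial waves is also covered, since counting the other waves as loss channels only increases the loss.

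Let $r(E)$ be the amplitude for a wave leaving short range to be reflected back by the long-range potential. Summing multiple reflections gives the loss probability

$$P=P_0\frac{1-|s|^2}{|1-rs|^2},\qquad P_0=1-|r|^2 . \tag{1}$$

The universal model is $s=0$. The rate constant in $\dot n=-\beta n^2$ is

$$\beta=\frac{\beta_U}{T}\sum_{\ell\ \rm even}(2\ell+1)\int_0^\infty e^{-E/T}P\,dE ,$$

where $\beta_U$ is the s-wave unitary limit, equal to $8\hbar^2(\pi/m^3k_BT)^{1/2}$ in ordinary units. We write $\beta_0$ for the universal rate and $\beta_{\max}$ for the supremum over all $s$.

### Bounds on the universal capture probability

Each partial wave has a barrier height $E_b$, a barrier frequency $\omega$ and a threshold scale $E_0$:

$$E_b=\frac{2L^3}{3\sqrt3},\qquad \omega=\frac{4L^2}{\sqrt3},\qquad E_0^{\,L}=\frac{2^{4L-3}}{\pi^2}\,\Gamma(L/2)^2\,\Gamma(L+1)^2 .$$

Let $A(E)=\int(L^2/R^2-R^{-6}-E)^{1/2}dR$ between the turning points, continued analytically above $E_b$. Then $A/L$ depends only on $E/L^3$, $A(E_b)=0$ and $A'(E_b)=-\pi/\omega$. Let $\varpi_z(E)={\rm Im}\,z/(\pi|E-z|^2)$ be the Poisson kernel. Throughout, $C$ denotes absolute constants.

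**Proposition.** *Write $P_0=1/(1+Y)$. For every $\ell$:*

*(a) $E^LY(E)$ is nonincreasing and tends to $E_0^L$ as $E\to0$;*

*(b) $0\le\ln Y-2A\le C/L$ for all $E>0$;*

*(c) $-\ln|r(z)|=\frac12\int_0^\infty\ln(1+1/Y)\,\varpi_z\,dE$ for ${\rm Im}\,z>0$.*

The proof is in section S1. The limit in (a) is the known threshold law (*2*). Part (b) shows that Kemble's semiclassical formula (*13*), with Langer's $L$, is a rigorous upper bound on $P_0$. Since it gives $Y(E_b)\ge1$, part (a) implies

$$P_0\le(E/E_b)^L\qquad(E\le E_b). \tag{2}$$

### A ceiling at every temperature

**Theorem 1.** *For each $\ell\ge2$, let*

$$x=\min(LT,E_b),\qquad \eta=x\sqrt{3/L},\qquad \mu=\frac L{2\pi}\arctan\frac\eta{E_0}.$$

*Then, for every $T>0$,*

$$\frac{\beta_{\max}}{\beta_U}\le1+\sum_{\ell=2,4,\dots}(2\ell+1)\left[e^{-E_b/T}+\frac{\pi\eta}{T}\coth\!\Big(\frac\mu2\Big)\Big(\frac{x}{E_b}\Big)^{L}e^{-x/T}\right]. \tag{3}$$

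*The ratio of the two sides tends to one both as $T\to0$ and as $T\to\infty$. In the first limit, $\beta_{\max}/\beta_U=1+O(T)$.*

The first term in the bracket is classical capture. The second bounds everything that resonances behind the barrier can add. No property of the complex appears.

### The largest excess over the universal rate

A resonance near the top of a barrier affects an energy range of order $\omega$. This suggests a relative excess of order $\omega/T\sim T^{-1/3}$ for the dominant partial waves. The true maximum is smaller, because a causal mechanism must give up almost as much loss above the barrier as it gains below.

**Theorem 2.** *As $T\to\infty$,*

$$\frac{\beta_{\max}}{\beta_0}=1+\big(\gamma+o(1)\big)\frac{\ln^2T}{T^{2/3}},\qquad \gamma=\frac{2^{2/3}}{12\pi^2\,\Gamma(2/3)\,c}\approx0.0081, \tag{4}$$

*where $c=216\,(2-\sqrt3)^2e^{2\sqrt3-6}\approx1.228$.*

The proof (sections S2 and S3) bounds every admissible $s$ and constructs one that attains the leading excess.

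### Comparison with NaRb

Evaluating Eq. 3 with $T_{\rm vdW}=2.8$ µK over the temperature range of Ref. (*3*) gives the following values. Terms with $\ell\ge4$ contribute less than $10^{-3}\beta_U$.

| Temperature (µK) | $\beta_U$ ($10^{-10}$ cm³ s⁻¹) | Ceiling / $\beta_U$ | Ceiling ($10^{-10}$ cm³ s⁻¹) |
|---|---|---|---|
| 0.39 | 8.7 | 1.25 | 11 |
| 0.97 | 5.5 | 2.0 | 11 |
| 1.85 | 4.0 | 3.7 | 15 |

At 0.97 µK, the measured values are $3.4(2)\times10^{-10}$ cm³ s⁻¹ without the reaction and $2.7(2)\times10^{-10}$ cm³ s⁻¹ with it (*3*). Thus, no short-range mechanism in this framework could raise the non-reactive rate by more than a factor of about 3.3.

## DISCUSSION

Near threshold, short-range physics can raise the loss from its Wigner value to the unitary limit, so $\beta_{\max}/\beta_0$ diverges as $T^{-1/2}$. Far above threshold, it can add only the vanishing fraction in Eq. 4. If the reactive molecules are universal, a faster loss of the non-reactive ones must therefore fade as more partial waves open, whatever destroys the complex.

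These results do not identify the loss mechanism, and they do not cover time-dependent fields. Eq. 3 is not claimed to be optimal at intermediate temperatures. Eq. 4 is approached slowly because of its logarithms. Like the universal model, both theorems assume that the chemistry acts well inside the centrifugal barriers, which for a real molecule eventually fails as the temperature rises.

## MATERIALS AND METHODS

Define $g=s/(1-rs)$ and $u=1+2\,{\rm Re}(rg)={\rm Re}\,[(1+rs)/(1-rs)]$. Eq. 1 becomes

$$P=P_0u-P_0^2|g|^2 . \tag{5}$$

The function $u$ is positive and harmonic for ${\rm Im}\,E>0$. Its Herglotz representation (*14*) gives

$$\int u\,\varpi_z\,dE\le u(z)\le\frac{1+|r(z)|}{1-|r(z)|}. \tag{6}$$

**Proof of Eq. 3.** For $\ell=0$, and for $E>E_b$ when $\ell\ge2$, we use $P\le1$. For the rest, we need the inequality

$$\frac{e^{2v}}{(1+v)^2}\ge1+\frac{2v^2}3\qquad(v>-1).$$

For $v\ge0$, it follows by multiplying out and comparing Taylor coefficients. For $v<0$, it follows from $v-\ln(1+v)\ge v^2/2$. Raising it to the power $L/2\ge1$ gives $(1+v)^Le^{-Lv}\le(1+Lv^2/3)^{-1}$.

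Put $E=x(1+v)\le E_b$. Then $e^{-xv/T}\le e^{-Lv}$, because either $x=LT$, or $x<LT$ and $v\le0$. With Eq. 2,

$$e^{-E/T}P_0\le e^{-x/T}(x/E_b)^L\,\pi\eta\,\varpi_{x+i\eta}(E).$$

By (a), $\ln(1+1/Y)\ge L\ln(E/E_0)$ for $E>E_0$. This lower bound, extended by zero, is nondecreasing. Moving the kernel in (c) from $x+i\eta$ to $i\eta$ can therefore only lower its integral, and

$$-\ln|r(x+i\eta)|\ge\frac L{2\pi}\int_{E_0}^\infty\frac{\eta\ln(E/E_0)}{E^2+\eta^2}dE=\frac L{2\pi}\int_0^{\eta/E_0}\frac{\arctan t}{t}dt\ge\mu .$$

Eq. 3 now follows from $P\le P_0u$ and Eq. 6.

**The two limits.** As $T\to0$, the sum in Eq. 3 is $O(T^{3/2})$. For $\ell=0$, the outgoing solution at finite $R$ is $\psi_1+ik\psi_2+O(k^2)$, where $k=\sqrt E$ and $\psi_{1,2}$ are real zero-energy solutions. Hence $r=r(0)[1-\lambda k+O(k^2)]$ with $\lambda$ real, and (a) gives $\lambda>0$. The admissible choice $s=r(0)^*e^{-\lambda\sqrt E}$ yields

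$$1-P=|s-r^*|^2/|1-rs|^2=O(E).$$

Thus $\beta_{\max}/\beta_U=1+O(T)$.

As $T\to\infty$, the sum is dominated by $L\sim T^{1/3}$, where the second term in the bracket is smaller than the first by $O(L^{-1/2})$. The sum is then asymptotic to the Langevin value $2^{-2/3}\Gamma(2/3)T^{2/3}$. So is $\beta_0/\beta_U$ (section S3). ∎

# Supplementary Materials

## Section S1. Proof of the Proposition

**The Wronskian.** With $R=e^y$ and $\psi=R^{1/2}v$, the radial equation is a special case of

$$v''=qv,\qquad q=L^2+a^2e^{2y}+b^2e^{-4y}.$$

Rotating $a$ and $b$ in the complex plane is a device from Zamolodchikov's treatment of this generalized Mathieu equation (*15*). For ${\rm Re}\,a,{\rm Re}\,b\ge0$, define solutions by

$$v_+\sim(2ae^y)^{-1/2}e^{-ae^y}\quad(y\to\infty),\qquad v_-\sim(2be^{-2y})^{-1/2}e^{-be^{-2y}/2}\quad(y\to-\infty).$$

Shifts of $y$ show that $Q=v_+v_-'-v_+'v_-$ depends only on $w=a^2b$. It is analytic in the sector $|\arg w|<3\pi/2$, continuous up to its edges, and real for $w>0$.

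The physical waves have $a=-i\sqrt E$ and $b=\pm i$. Expanding $v_+$ in the two short-range waves and conserving flux gives

$$r(E)=\frac{Q(Ee^{-i\pi/2})}{Q(Ee^{-3\pi i/2})},\qquad Y=|Q(iE)|^2,\qquad|Q(Ee^{\pm3\pi i/2})|^2=1+Y, \tag{S1}$$

up to a constant phase in $r$.

The function $Q$ has no zeros. On the edges this follows from Eq. S1. Inside, take $a=b=w^{1/3}$ and put $W=e^{2y}+e^{-4y}$. A zero would give a decaying solution with $\int(|v'|^2+L^2|v|^2)+w^{2/3}\int W|v|^2=0$, which is impossible for $|\arg w^{2/3}|<\pi$.

**Asymptotics.** As $w\to0$, matching $v_+\simeq K_L(ae^y)/\sqrt\pi$ to $v_-\simeq K_{L/2}(be^{-2y}/2)/\sqrt{2\pi}$ gives

$$Q\sim(E_0/w)^{L/2}, \tag{S2}$$

uniformly in the sector. Next, with ${\rm Re}\sqrt q\ge0$, define

$$\sigma(w)=\lim_{B\to\infty}\Big[\int_{-B}^B\sqrt q\,dy-ae^B-\tfrac12be^{2B}\Big].$$

Olver's theorem (*16*) bounds the relative error of the Liouville–Green solution, and its derivative divided by $\sqrt q$, by $e^{\mathcal V}-1$, where $\mathcal V=\int|q^{-1/4}(q^{-1/4})''|\,dy$. Hence $|Qe^{-\sigma}-1|\le2(e^{\mathcal V}-1)$.

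For $|\arg w|\le\pi$, we have $|q|\ge(L^2+|w|^{2/3}W)/2$, so

$$\mathcal V\le C\int\frac{|w|^{2/3}W\,dy}{(L^2+|w|^{2/3}W)^{3/2}}\le\frac CL . \tag{S3}$$

As $|w|\to\infty$, $\mathcal V\to0$ throughout the closed sector. Thus $\ln Q=\sigma+o(1)=O(|w|^{1/3})$ there.

**Part (c).** By Eq. S1, $\ln|r|$ is harmonic in the upper half-plane and grows sublinearly. Its boundary values are zero for $E\le0$ and $-\frac12\ln(1+1/Y)$ for $E>0$. It therefore equals their Poisson integral.

**Part (a).** Let $F=Q(w)(w/E_0)^{L/2}$, so that $F(0)=1$. At $w=te^{\pm i\pi}$ with $b=1$, the equation describes scattering at energy $t$ by the *repulsive* potential $+R^{-6}$, and $F$ is its normalized Jost function. Thus $\arg F=\pm\delta(t)$, where the phase shift satisfies $\delta\le0$. Cauchy's formula gives

$$\ln F(w)=\frac w\pi\int_0^\infty\frac{\delta(t)\,dt}{t(t+w)},\qquad \ln\frac{E^LY}{E_0^L}=\frac2\pi\int_0^\infty\frac{\delta(t)}t\,\frac{E^2}{t^2+E^2}\,dt .$$

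The last expression is nonincreasing in $E$ and vanishes as $E\to0$.

**Part (b).** First we show that ${\rm Re}\,\sigma(iE)=A(E)$. Shifting the contour in $\sigma(iE)$ gives

$$q=L^2-Ee^{-i\phi}e^{2y}-e^{2i\phi}e^{-4y},$$

where $\phi=2\pi/3$ corresponds to $a=b$. For $0<\phi\le2\pi/3$, this is real only where $Ee^{6y}=2\cos\phi$. At such a point, for $E<E_b$,

$$q=L^2-(4\cos^2\phi-1)\Big(\frac E{2\cos\phi}\Big)^{2/3}\ge L^2-3(E/2)^{2/3}>0 .$$

We may therefore move the contour to $\phi\to0$, where $q$ is the physical function and the subtracted terms are imaginary. This proves the identity for $E<E_b$, and analyticity extends it to all $E>0$. The upper bound in (b) now follows from Eq. S3.

For the lower bound, consider the harmonic function $D=\ln|Q|-{\rm Re}\,\sigma$. It tends to zero at infinity. As $w\to0$, direct integration gives $e^{2\sigma}\sim(8L^3/e^3w)^L$. Stirling's inequality gives $E_0>8L^3/e^3$, so $D$ has a positive limit there by Eq. S2.

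Suppose that $\inf D=-d<0$. The infimum is then attained on an edge, $w=Ee^{\pm3\pi i/2}$. If $E\ge E_b$, then ${\rm Re}\,\sigma=0$ there and $D>0$ by Eq. S1. If $E<E_b$, then ${\rm Re}\,\sigma=A$ there and

$$D=\tfrac12\ln\big(1+e^{2A+2D(iE)}\big)-A>D(iE)\ge-d .$$

Both cases are contradictions. Hence $D\ge0$, and $\ln Y\ge2A$. ∎

Letting $L\to\infty$ at fixed $E/L^3$ in (a) and (b) also shows that $A<0$ for $E>E_b$.

## Section S2. Reflection near the barrier top

From now on, functions of energy are written in terms of $\xi=(E-E_b)/\omega$, and $P_0=0$ for $E<0$. Note that $E_b/\omega=L/6$. Put

$$p=\frac1{1+e^{-2\pi\xi}},\qquad \varpi=\frac1{2\pi(\xi^2+1/4)},\qquad d\nu=\varpi\,d\xi .$$

Thus $\nu$ is the Poisson measure of the point $\xi=i/2$. We use two standard integrals, the first being a case of Binet's formula:

$$\int\ln(1+e^{-2\pi|\xi|})\,d\nu=\ln\pi-1,\qquad\int\ln\varpi\,d\nu=-\ln2\pi . \tag{S4}$$

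**Estimates for large $L$.** By (b), $\ln Y=-2\pi\xi+O((1+\xi^2)/L)$ for $-L/7\le\xi\le L$. By (a), $P_0\le e^{6\xi}$ for $\xi\le0$, and $Y\le C(1+6\xi/L)^{-L}$ for $\xi\ge0$. Hence

$$|P_0-p|\le Ce^{-|\xi|}/L\qquad(\xi\le L^{1/3}), \tag{S5}$$

and $\int_{L^{1/3}}^\infty|P_0-p|\,d\xi$ is smaller than any power of $1/L$.

For $|\xi|\le L^{1/3}$, insert $-\ln|r(t)|\ge\pi t-C(1+t^2)/L$ into (c), keeping only $\max(\xi,0)\le t\le L$. For larger $\xi$, keep the half of the kernel with $t\ge\xi$ and use that $Y$ decreases. This gives

$$|r(\xi+i)|\le\begin{cases}C(1+|\xi|)/L,&-L^{1/3}\le\xi\le0,\\ Ce^{-\xi}/L,&0\le\xi\le L^{1/3},\\ C(1+6\xi/L)^{-L/4},&\xi\ge L^{1/3}.\end{cases} \tag{S6}$$

Keeping only $1\le t\le2$ gives $(1-|r(\xi+i)|)^{-1}\le C(1+\xi^2)$ for all $\xi$. With Eq. 6,

$$|g(\xi+i)|+\int_\xi^{\xi+1}u\,dt\le C(1+\xi^2). \tag{S7}$$

**The value of $\rho=|r(i/2)|$.** By (b), (c) and Eq. S4,

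$$-\ln\rho=\int_0^\infty(-A)\,d\nu+\tfrac12(\ln\pi-1)+o(1). \tag{S8}$$

The function $h(E)=\sigma(Ee^{-i\pi/2})-\sigma(Ee^{-3\pi i/2})$ is analytic and sublinear in the upper half-plane. On the real axis, its real part is $A$ above $E_b$ and zero below. For $0<E<E_b$, the two integrals differ only inside the inner turning point $R_1$. There $h'=i\tau$, where

$$\tau(E)=\int_0^{R_1}(E+R^{-6}-L^2R^{-2})^{-1/2}dR$$

is the classical round-trip time. The Kramers–Kronig relation for $h$ gives

$$\omega\tau(E_b-\omega/2)=\frac1\pi\int_0^\infty\frac{-A}{(\xi+1/2)^2}\,d\xi .$$

Since $-A\to\pi\xi$ and $|A|\le C\xi$, dominated convergence shows that

$$\int_0^\infty(-A)\,d\nu-\tfrac12\omega\tau(E_b-\omega/2)\to\frac12\int_0^\infty\Big[\frac\xi{\xi^2+1/4}-\frac\xi{(\xi+1/2)^2}\Big]d\xi=\frac12 .$$

For $E=(1-d)E_b$, the substitution $R^2=\sqrt3\,v/L$ gives

$$\omega\tau=2\sqrt3\int_0^{v_1}\frac{v\,dv}{\sqrt{2(1-d)v^3-3v^2+1}},$$

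where $v_1$ is the first positive root. Split the integral at $v=1-\epsilon$, with $\sqrt d\ll\epsilon\ll1$. Below this point, the cubic tends to $(1-v)^2(2v+1)$ and contributes $2\ln[6(2-\sqrt3)/\epsilon]+2\sqrt3-6$. Above it, the cubic is $3(1-v)^2-2d$ to leading order and contributes $\ln(6\epsilon^2/d)$. Thus $\omega\tau=\ln(c/d)+o(1)$. With $d=3/L$, Eq. S8 becomes

$$\rho^2\sim\frac3{\pi cL}. \tag{S9}$$

## Section S3. Proof of Theorem 2

Let $X_\ell=\sup_s\int e^{-E/T}(P-P_0)\,dE\ge0$. We first take $L\to\infty$, uniformly in $T\ge L^{5/2}$, so that $\alpha=\omega/T=O(L^{-1/2})$.

**Reduction to one point.** Replacing $s$ by $(1-\epsilon)s$ and using dominated convergence, we may assume that $g$ is bounded. By Eq. 5, the excess in units of $\omega e^{-E_b/T}$ is

$$\Delta=\int e^{-\alpha\xi}\left[2P_0\,{\rm Re}(rg)-P_0^2|g|^2\right]d\xi .$$

In the first term, replacing $P_0$ by $p$ costs $O(1/L)$. This follows from Eqs. S5 and S7, together with $u\le2$ for $\xi>L^{1/3}$.

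Now move the contour of that term to ${\rm Im}\,\xi=1$. The shifted integral is $O(1/L)$ by Eqs. S6 and S7. The only pole crossed is that of $p$ at $i/2$, with residue $1/2\pi$. Therefore, uniformly in $s$,

$$\Delta=2\,{\rm Re}\left[ie^{-i\alpha/2}r(i/2)\,g(i/2)\right]-\int e^{-\alpha\xi}P_0^2|g|^2d\xi+O(1/L). \tag{S10}$$

**Upper bound.** Put

$$M=\frac{\ln L}{4\pi}-1,\qquad I=[-M,M^2],\qquad\kappa=\nu(I^c)\sim\frac2{\ln L},\qquad N^2=\int_Ip^2|g|^2d\xi .$$

The integral in Eq. S10 is at least $(1-o(1))N^2$. Subharmonicity gives $\ln|g(i/2)|\le\int\ln|g|\,d\nu$, and we estimate the two parts of this integral separately.

On $I^c$, use $|g|\le|G|$ with $G=1/(1-rs)$. Since ${\rm Re}\,G>0$, we have $|G|^{1/2}\le\sqrt2\,{\rm Re}\,G^{1/2}$, and so $\int|G|^{1/2}d\nu\le\sqrt2\,|G(i/2)|^{1/2}\le2$. Jensen's inequality then gives

$$\int_{I^c}\ln|g|\,d\nu\le2\kappa\ln(2/\kappa)=o(1).$$

On $I$, write

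$$\ln|g|=\tfrac12\ln(p^2|g|^2/\varpi)+\tfrac12\ln\varpi-\ln p .$$

By Jensen's inequality, the first term integrates to at most $(1-\kappa)\ln N+o(1)$. By Eq. S4, the other two integrate to $-\frac12\ln2\pi+o(1)$ and $\ln(2\pi M)-1+o(1)$. Hence

$$|g(i/2)|\le(1+o(1))\,\frac{\sqrt{2\pi}\,M}{e}\,N^{1-\kappa}. \tag{S11}$$

Insert this into Eq. S10 and maximize over $N$. Since $(\rho M)^{-\kappa}\to e$ by Eq. S9, the maximum occurs at $N\sim N_*=\sqrt{2\pi}\,M\rho$. It gives $\Delta\le(1+o(1))N_*^2$. The error $O(1/L)$ is negligible because $N_*^2$ is of order $L^{-1}\ln^2L$.

**Lower bound.** Let $g$ be the outer function (*14*) with boundary modulus

$$|g|=N_*\sqrt\varpi/p\quad(\xi\ge-M),\qquad|g|=\tfrac12\quad(\xi<-M).$$

Choose its constant phase so that the bracket in Eq. S10 is positive. On $\xi\ge-M$, we have $|g|\le\rho\sqrt L\,e^{-2\pi}+o(1)<1/2$. Thus $|g|\le1/2$ everywhere, and $s=g/(1+rg)$ is analytic with $|s|\le1$. This $s$ is admissible and reproduces $g$.

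For an outer function, $\ln|g(i/2)|=\int\ln|g|\,d\nu$. The same integrals as above now give equality in Eq. S11 with $N=N_*$, up to a factor $1+o(1)$. The first term of Eq. S10 is therefore $(2+o(1))N_*^2$. By Eq. S5, the subtracted integral is at most $(1+o(1))N_*^2+O(1/L)$. Hence $\Delta\ge(1-o(1))N_*^2$.

Combining the two bounds with Eq. S9,

$$X_\ell\sim\omega e^{-E_b/T}N_*^2\sim\frac{\sqrt3}{2\pi^2c}\,L\ln^2L\;e^{-E_b/T}. \tag{S12}$$

**Sum over partial waves.** Any fixed set of partial waves adds only $O(1)$ to $\beta/\beta_U$, because $P\le1$. For $L>T^{2/5}$, each term of Eq. 3 is at most $CL^4e^{-\sqrt L/3}$, so these waves are negligible. For the remaining even $\ell$, Eq. S12 gives

$$\frac{\beta_{\max}-\beta_0}{\beta_U}\sim\frac{\sqrt3}{2\pi^2c\,T}\int_1^\infty L^2\ln^2L\;e^{-2L^3/(3\sqrt3\,T)}dL\sim\frac{\ln^2T}{12\pi^2c}.$$

In the same range, Eq. S5 gives $\int e^{-E/T}P_0\,dE=e^{-E_b/T}(T+O(\omega))$. Therefore

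$$\frac{\beta_0}{\beta_U}\sim\int_0^\infty L\,e^{-2L^3/(3\sqrt3\,T)}dL=2^{-2/3}\,\Gamma(2/3)\,T^{2/3}.$$

The ratio of the last two expressions is Eq. 4. ∎
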